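\documentclass[12pt,centertags,amsmath,amssymb]{revtex4}
\begin{document}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\arsinh}{\mathop{\rm arsinh}\nolimits}
\newcommand{\G}{{\cal G}}
\newcommand{\B}{{\cal B}}
\newcommand{\E}{{\cal E}}
\newcommand{\eps}{\varepsilon}

\title{\bf Exclusion of color ferromagnetic states of arbitrary structure in a weakly coupled quark-gluon system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spontaneous generation of a chromomagnetic field by dense quark matter is studied in the mean field approximation, for fields of any strength, spatial structure and color orientation. The quark determinant is bounded by the field energy, with a constant independent of the chemical potential. In the two-flavor $SU(2)$ model, the ground state is shown to be free of field whenever $16\alpha_s({\cal L}+1/2)<1$, where ${\cal L}$ is the logarithm in the gap equation. Without pairing, the possible energy gain is exponentially small in $1/g^2$. Dimensionally reduced fields are excluded at all densities, temperatures and gaps for $g<1/2$, and the homogeneous field is excluded for $\alpha_s<2\pi/3$.
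\end{abstract}

\maketitle

\section*{Introduction}

The ground state of cold and dense quark matter is a nonperturbative problem even at small coupling, because a Fermi surface responds strongly to weak perturbations. It is usually approached by comparing the energies of several trial states in an effective model. The best studied of these is the color superconducting (CSC) state \cite{rev}.

Another candidate is the color ferromagnetic (CFM) state, which contains a spontaneously generated chromomagnetic field \cite{savv}. A homogeneous field is unstable \cite{NO}, and the unstable mode may condense into an inhomogeneous structure \cite{AO}. It was proposed in \cite{iw1,iw2,iw3} that quark matter stabilizes the field by supplying color charge to this condensate, so that a CFM phase appears between the hadronic and CSC phases.

The competition of the two phases was examined by Ebert, Zhukovsky and Tarasov \cite{EZT}. They neglected gluon fluctuations, assuming $g^2/4\pi\ll1$, and added the energy of a homogeneous abelian field to that of quarks on its Landau levels. Their numerical calculation gave an energy gain oscillating with the chemical potential, and a sequence of alternating CFM and CSC phases. The phases were taken to be mutually exclusive. Stability required the field to be divided into domains of length $L_3\le2\pi/\sqrt{gB}$, but the effect of the domain boundaries and of the gluon condensate on the quarks was left open. Thus the relevant minimum is the one over all fields, for which the quark spectrum is unknown.

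Some estimates for general fields are available. At zero density, the fermion determinant in a planar abelian field is bounded by the field energy \cite{Fry}. For nonrelativistic fermions in a self-generated abelian field, the energy is known up to a semiclassical remainder \cite{EFS,Ivrii}. Stability of matter in classical non-abelian fields was proved recently \cite{RSS}. These results do not decide whether a field can lower the energy of a relativistic Fermi sea, and we know of no result that does so for general fields.

In this paper we settle the question at weak coupling, in the approximation of \cite{EZT}. We minimize the thermodynamic potential over all static periodic gauge fields and over the gap simultaneously, so that mixed phases are allowed. The main tool is the inequality (\ref{main}) for the quark determinant, which holds for fields of any strength and at any density. It leads to the criterion (\ref{global}) for a field-free ground state and to the bound (\ref{gain}) on the ferromagnetic energy gain. For the configurations considered in \cite{EZT} we obtain the bounds (\ref{planar}) and (\ref{homog}), which do not require a gap. All results are analytical.

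The model is defined in Section~1. In Sections~2 and~3 we estimate the quark determinant. Section~4 compares the two phases at zero and finite temperature, Section~5 deals with dimensionally reduced fields, and the results are discussed in Section~6.

\section{The gluon sector and the thermodynamic potential}

Let us take the color group $SU(n)$ with $N_f$ massless flavors, and put $N=nN_f$. The model of \cite{EZT} has $n=N_f=2$. The gluon field $A_i^a({\bf x})$ is classical, static, smooth, and periodic up to gauge transformations. The periodicity cell is arbitrary and enters none of our estimates. This class includes homogeneous fields, vortex lattices, and arrays of domains with smooth walls of any width. We write
\begin{equation}
\nabla_i=\partial_i-igA_i^aT^a,\quad \B_i=gB_i^aT^a,\quad
D=-i\sigma_i\nabla_i,\quad D^2=-\nabla^2-\sigma_i\B_i ,
\end{equation}
where $\sigma_i$ act on spin. A traceless Hermitian $n\times n$ matrix obeys $X^2\le\frac{n-1}{n}{\rm tr}X^2$, and therefore
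\begin{equation}
\B_i\B_i\le b^2({\bf x})\equiv\frac{n-1}{2n}\,g^2B_i^aB_i^a .
\end{equation}
With $\langle\dots\rangle$ for the spatial average and $\alpha_s=g^2/4\pi$, we define
\begin{equation}
\E=\tfrac12\langle B_i^aB_i^a\rangle,\qquad \beta=\langle b^2\rangle,\qquad
\gamma=8N_f(n-1)\alpha_s ,\qquad\mbox{so that}\quad \frac{2N\beta}{\pi}=\gamma\E .
\label{defs}
\end{equation}
For $n=N_f=2$ one has $\gamma=16\alpha_s$. If the field energy is normalized as $B^2/8\pi$, as in \cite{EZT}, then $\alpha_s$ should be read as $g^2$. A chromoelectric field adds positive energy, and the Gauss law only restricts the trial states. The lower bounds below thus remain true when color neutrality is imposed.

For $n=2$, charge conjugation of spin and color gives an antiunitary symmetry of $D$ in every field. A constant color singlet gap $\Delta$ then pairs each eigenstate with its conjugate, as in Anderson's argument \cite{And}, and the quasiparticle energies are $[(D\pm\mu)^2+\Delta^2]^{1/2}$. With $s=\Delta^2$ and $\omega_l=(2l+1)\pi T$, the mean field potential is \cite{EKZK,EZT}
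\begin{equation}
\Omega(A,s)=\E+\kappa s-NT\sum_{|\omega_l|\le\Lambda}L_A(\omega_l^2+s),\qquad
L_A(\nu^2)=\frac12\sum_\pm\Tr\ln\left[\nu^2+(D\pm\mu)^2\right].
\label{Omega}
\end{equation}
Here $\Tr$ is the trace per unit volume and per color, and $\kappa$ is fixed by the four-quark coupling. We use a cutoff $\Lambda>\pi T$ on the frequencies, which preserves gauge invariance. For $n>2$, Eq.~(\ref{Omega}) describes the unpaired phase at $s=0$, and $s>0$ will be an auxiliary parameter.

It is convenient to put
\begin{equation}
z=\mu+i\nu,\qquad \zeta=z^2=E+iw,\qquad m=-iz,\qquad \G=(D^2-\zeta)^{-1},
\end{equation}
with $\mu\ge0$, $\nu>0$. Then $L_A=\re\Tr\ln(D^2-\zeta)$. The divergent part of this trace is independent of the field and linear in $\nu^2$, so it only shifts $\kappa$ and the zero of energy. The finite part is
\begin{equation}
L_A=\frac{\mu^2\nu}{\pi}-\frac{\nu^3}{3\pi}+\re\Phi(\zeta),\qquad
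\Phi(\zeta)=-\int_0^\infty\frac{dt}{t}\,e^{t\zeta}\,\Tr\left(e^{-tD^2}-e^{-tD_0^2}\right),
\label{Phi}
\end{equation}
where $D_0$ is the free operator. The integral is continued from $\re\zeta<0$ to the plane cut along $[0,\infty)$ by means of $\Phi''=-\Tr(\G^2-\G_0^2)$. By the heat kernel expansion \cite{Vas}, the trace in (\ref{Phi}) is $O(t^{1/2})$ at small $t$. Hence $\Phi=O(1/m)$ and $\partial_m\Phi=O(1/m^2)$ as $\nu\to\infty$. We shall also use
\begin{equation}
\chi_A\equiv-\frac{d^2L_A}{d(\nu^2)^2}=\frac12\sum_\pm\Tr\left[\nu^2+(D\pm\mu)^2\right]^{-2}>0,
\qquad \chi_0=\frac{\mu^2+\nu^2}{4\pi\nu^3}.
\label{chi}
\end{equation}
In particular, $\Omega(A,s)$ is convex in $s$ for every field. We write $\Omega_0(s)=\Omega(0,s)$.

\section{Quark sector}

We first derive an exact equation for $\Phi$ whose source is quadratic in the field strength. It is a Dirac analogue of the commutator sum rules of \cite{HS}.

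The trace is an integral over the Bloch momentum ${\bf q}$, and $\partial D/\partial q_i=\sigma_i$. From $2D\G=(D-z)^{-1}+(D+z)^{-1}$ we have
$$
\frac{\partial(D\G)}{\partial q_i}=-D\G\sigma_iD\G-\zeta\,\G\sigma_i\G .
$$
A total derivative integrates to zero over the Brillouin zone, which gives the Ward identity
\begin{equation}
\Tr\left(\sigma_iD\G\sigma_iD\G+\zeta\,\sigma_i\G\sigma_i\G\right)\doteq0 .
\label{ward}
\end{equation}
The sign $\doteq$ means equality after two differentiations in $\zeta$ under the trace. After these, all the traces involved converge absolutely.

Now introduce the commutators $Y_i=[\sigma_i,\G]$ and the convergent trace
\begin{equation}
R=\tfrac12\Tr\left(\zeta\,Y_iY_i+DY_iDY_i\right).
\end{equation}
Expanding the commutators, and using $\sigma_i\sigma_i=3$, $\sigma_iD\sigma_i=-D$ and (\ref{ward}), we find
$$
R\doteq\Tr(D^2-3\zeta)\G^2=\Tr(\G-2\zeta\G^2).
$$
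For free quarks $R=0$. It follows that $2\zeta\Phi''-\Phi'-R$ is a linear function of $\zeta$. This function vanishes, since each term tends to zero as $\zeta\to-\infty$ (for $R$, see (\ref{Rfinal}) below). In the variable $m$ the equation reads
\begin{equation}
\partial_m\left(m^{-2}\partial_m\Phi\right)=-2m^{-2}R .
\label{ode}
\end{equation}

To estimate $R$, we compare $\G$ with a spinless propagator, as was done at $\mu=0$ in \cite{Fry}. Here we include in it an absorbing potential $U({\bf x})\ge0$, a scalar function to be chosen later:
\begin{equation}
G=(-\nabla^2-\zeta-iU)^{-1},\qquad X=\G-G=\G VG=GV\G,\qquad V=\sigma_i\B_i-iU .
\label{X}
\end{equation}
Since $G$ commutes with $\sigma_i$, we have $Y_i=[\sigma_i,X]$ for any $U$. Let $\|X\|_2^2=\Tr X^\dagger X$. Decomposing $X$ in Pauli matrices gives $|\Tr Y_iY_i|\le8\|X\|_2^2$. Cyclicity of the trace gives
$$
\Tr DY_iDY_i=\Tr\left(\sigma_iXD\sigma_iXD+\sigma_iDX\sigma_iDX+2DXDX\right),
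$$
and the modulus of this is at most $3\|XD\|_2^2+5\|DX\|_2^2$. For real $\lambda$,
\begin{equation}
|\lambda^2-\zeta|^2=(\lambda^2-|z|^2)^2+4\lambda^2\nu^2\ \ge\ \frac{\nu^2}{|z|^2}(\lambda^2+|z|^2)^2 .
\label{elem}
\end{equation}
Thus the operator norms obey $\|D\G\|\le1/2\nu$ and $\|\G\|\le1/\nu|z|$. We also have $\|\G\|\le1/w$, where $w=2\mu\nu$. Using both forms of $X$ in (\ref{X}), we obtain
\begin{equation}
|R|\le\left(4|z|^2\|\G\|^2+\frac1{\nu^2}\right)h\le\min\left(2+\frac{\nu^2}{\mu^2},\,5\right)\frac{h}{\nu^2},
\qquad h=\max\left(\|VG\|_2^2,\|GV\|_2^2\right).
\label{Rh}
\end{equation}
Let $\rho$ be an upper bound, uniform in ${\bf x}$, for the color matrices $(GG^\dagger)({\bf x},{\bf x})$ and $(G^\dagger G)({\bf x},{\bf x})$. The spin trace of $V^\dagger V$ is $2(\B_i\B_i+U^2)$, so
\begin{equation}
h\le2\left(\beta+\langle U^2\rangle\right)\rho .
\label{hrho}
\end{equation}

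\section{The local density of states}

The quantity $\rho$ measures the local density of states near the Fermi level. We estimate it in $d=3$ and, for use in Section~5, in $d=2$ dimensions.

For $\mu\le12\nu$ we put $U=0$. The diamagnetic inequality \cite{HSU} states that the matrix $e^{t\nabla^2}({\bf x},{\bf x})$ does not exceed $(4\pi t)^{-d/2}$. Together with (\ref{elem}), it allows us to take
\begin{equation}
\rho=\frac{|z|}{8\pi\nu^2}\quad(d=3),\qquad \rho=\frac1{4\pi\nu^2}\quad(d=2).
\label{rho1}
\end{equation}

For $\mu>12\nu$ this estimate is too weak, as it grows with $\mu/\nu$. The field can indeed focus or trap states at the Fermi level. We prevent this by absorbing the wave wherever the field is strong. Let $k=\sqrt E$ and $\epsilon=w/E<0.17$. Define the total absorption $W=w+U$ by the periodic solution of
\begin{equation}
\left(1-\frac{\partial^2}{2E}\right)W^2=w^2+b^2 .
\label{W}
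\end{equation}
The Yukawa kernel is positive and normalized, so $W\ge w$. Moreover,
\begin{equation}
\langle U^2\rangle\le\langle W^2-w^2\rangle=\beta,\qquad
\partial^2W\le EW-\frac{Eb^2+|\partial W|^2}{W}.
\label{Wprop}
\end{equation}
The largest eigenvalue of $(GG^\dagger)(0,0)$ is the supremum of $|u(0)|^2$ over the solutions of
\begin{equation}
-\nabla^2u-k^2u=f+iWu,\qquad \|f\|=1,
\label{helm}
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm over the whole space. The origin is an arbitrary point. By density we may assume that $u$ is smooth and compactly supported. For $G^\dagger G$ the sign of $W$ is reversed, which does not affect the argument.

Let us introduce
$$
I=\int W|u|^2,\quad J=\int W|\nabla u|^2,\quad P=\int\frac{b^2}{W}|u|^2,\quad
Q=\int\frac{|\partial W|^2}{W}|u|^2,\quad y=\|Wu\| .
$$
Multiply (\ref{helm}) by $u^\dagger$ and integrate. The imaginary part gives $w\|u\|^2\le I\le\|u\|$. With the real part, this yields
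\begin{equation}
\|u\|\le\frac1w,\qquad I\le\frac1w,\qquad \|\nabla u\|^2\le(1+\epsilon)\frac{k^2}{w^2}.
\label{basic}
\end{equation}
Next multiply by $Wu^\dagger$. The real part is $J-\frac12\int|u|^2\partial^2W=EI+\re\int Wu^\dagger f$. Inserting (\ref{Wprop}), and taking also the imaginary part, we get
\begin{equation}
J+\frac E2P+\frac12Q\le\frac32EI+y,\qquad y^2\le y+\sqrt{JQ}.
\label{weighted}
\end{equation}
Since $\sqrt{2JQ}\le J+Q/2$, it follows that $y^2\le y+(y+3/2\epsilon)/\sqrt2$. For $\epsilon<0.17$ this implies $\epsilon y<0.6$. The Schwarz inequality and (\ref{weighted}) now give
\begin{equation}
\int\sqrt{W^2+b^2}\,|u||\nabla u|\le\sqrt{J(I+P)}\le\frac{J+\frac E2(I+P)}{\sqrt{2E}}
\le\frac{2+\epsilon y}{\sqrt2}\,\frac kw<1.84\,\frac kw .
\label{force}
\end{equation}
The numerical factor here does not depend on the field, which is the purpose of the choice (\ref{W}).

The value $u(0)$ is found with the radial multiplier of Morawetz \cite{Mor}, applied to Helmholtz equations in \cite{PV,Fan}. We use it in the amplitude-phase variables of Milne \cite{Milne}. Let $M(r)$ be the modulus of the free outgoing $s$-wave,
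$$
M=\frac1r\quad(d=3),\qquad M^2=\frac{\pi k}{2}\left[J_0^2(kr)+Y_0^2(kr)\right]\quad(d=2),
$$
and put $\eta=r^{d-1}M^2$, $c=-\eta M'/M$. Then $\partial^2M=k^2(\eta^{-2}-1)M$ for $r>0$. For $d=3$ one has $\eta=1$. For $d=2$, $M$ decreases and $\eta$ increases to 1 (\cite{Wat}, \S13.74). In both cases $c\ge0$, $\eta'\ge0$, $\eta\le1$, and $\eta/r$ decreases. The substitution $u=Mv$ turns (\ref{helm}) into
\begin{equation}
-(\eta\nabla_r)^2v-k^2v-\frac{\eta^2}{r^2}\nabla_S^2v=\frac{\eta^2}{M}(f+iWu),
\label{milne}
\end{equation}
where $\nabla_S=r\nabla_\perp$ is the covariant derivative on the unit sphere.

Multiply (\ref{milne}) by $(\nabla_rv)^\dagger$, take the real part, and integrate over $dr$ and the angles. The first term is a total derivative. At the origin $\eta\nabla_rv\to-r^{d-1}M'u(0)$, so this term gives $C_d|u(0)|^2$, with $C_3=2\pi$ and $C_2=2k$. The second term gives zero, because $v(0)=0$.

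In the third term we integrate by parts on the sphere and interchange $\nabla_S$ with $\nabla_r$. This produces $-\frac12\int(\eta^2/r^2)'|\nabla_Sv|^2\ge0$ and a commutator term. Up to a phase, $[\nabla_S,\nabla_r]$ is ${\bf x}\times\B$, so the latter term is at most $\int d^dx\,b|u||\nabla_\perp u|$ in modulus.

The right-hand side becomes $\re\int d^dx\,(\eta\nabla_ru+cu)^\dagger(f+iWu)$, and the product of $cu$ with $iWu$ drops out of the real part. Altogether,
\begin{equation}
C_d|u(0)|^2\le\|\eta\nabla_ru+cu\|+\int\sqrt{W^2+b^2}\,|u||\nabla u| .
\label{mor}
\end{equation}
An integration by parts, with the equation for $M$, gives
$$
\|\eta\nabla_ru+cu\|^2=\int\left\{\eta^2|\nabla_ru|^2+\left[k^2(1-\eta^2)-2\eta'c\right]|u|^2\right\}.
$$
The square bracket vanishes for $d=3$ and is at most $k^2$ for $d=2$. By (\ref{basic}) and (\ref{force}), the right-hand side of (\ref{mor}) is less than $2.93\,k/w$ and $3.32\,k/w$, respectively. Since $k\le\mu$, for $\mu>12\nu$ we may take
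\begin{equation}
\rho=\frac3{4\pi\nu}\quad(d=3),\qquad \rho=\frac5{3w}\quad(d=2).
\label{rho2}
\end{equation}

We now collect the estimates for $d=3$. By (\ref{hrho}), the ratio $\nu h/\beta$ is at most $3/\pi$ for $\mu>12\nu$, and at most $|z|/4\pi\nu$ otherwise. Its product with the factor in (\ref{Rh}) never exceeds $1.93$, the largest value occurring at $\mu=12\nu$. Hence
\begin{equation}
|R|\le\frac{2\beta}{\nu^3}.
\label{Rfinal}
\end{equation}
Integrating (\ref{ode}) from infinity at fixed $\mu$, we have
$$
\partial_m\Phi(m)=2\int_0^\infty\frac{m^2}{(m+t)^2}\,R(m+t)\,dt .
$$
Here $|m|\le|m+t|$. After one more integration, we arrive at the basic result: for every field and every $\mu$,
\begin{equation}
|\Phi|\le\frac{2\langle b^2\rangle}{\nu},\qquad
\left|\frac{\partial\Phi}{\partial\nu}\right|\le\frac{2\langle b^2\rangle}{\nu^2}.
\label{main}
\end{equation}

\section{CSC--CFM competition at zero and finite temperature}

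Let us fix a reference value $s_*$ and put
\begin{equation}
{\cal L}(s_*)=\pi T\sum_{|\omega_l|\le\Lambda}\frac1{\sqrt{\omega_l^2+s_*}} .
\end{equation}
This is the logarithm of the BCS gap equation. At $T=0$ it equals $\arsinh(\Lambda/\sqrt{s_*})$. Comparison with an integral shows that it never exceeds $2+\arsinh[\Lambda/\max(\sqrt{s_*},\pi T)]$.

For $s\ge s_*$, Eqs.~(\ref{defs}), (\ref{Omega}) and (\ref{main}) give directly
\begin{equation}
\Omega(A,s)\ge\Omega_0(s)+\E\left[1-\gamma{\cal L}(s_*)\right].
\label{above}
\end{equation}
A field might still be favored if it were accompanied by a much smaller gap. To treat $s<s_*$, we use convexity,
$$
\Omega(A,s)\ge\Omega(A,s_*)-(s_*-s)\,\partial_s\Omega(A,s_*).
$$
By (\ref{main}), the field changes the derivative by at most
$$
N\beta\,T\sum_l(\omega_l^2+s_*)^{-3/2}\le\frac{N\beta}{\pi s_*}=\frac{\gamma\E}{2s_*}.
$$
For the inequality, write $\nu^{-3}=\frac2\pi\int d\xi\,(\nu^2+\xi^2)^{-2}$ and use $T\sum_l(\omega_l^2+\eps^2)^{-2}\le1/4\eps^3$. The latter follows by differentiating $T\sum_l(\omega_l^2+\eps^2)^{-1}=\tanh(\eps/2T)/2\eps$. Thus, for $0\le s\le s_*$,
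\begin{equation}
\Omega(A,s)\ge\Omega_0(s_*)+(s-s_*)\Omega_0'(s_*)+\E\left[1-\gamma\left({\cal L}(s_*)+\tfrac12\right)\right].
\label{below}
\end{equation}

Now choose $s_*=\Delta_0^2$, where $\Delta_0$ is the equilibrium gap without a field at the given $\mu$ and $T$. If $\Delta_0>0$, then $\Omega_0'(s_*)=0$. If $\Delta_0=0$, only (\ref{above}) is needed. In either case, for all fields and all gaps,
\begin{equation}
\Omega(A,\Delta^2)-\Omega_0(\Delta_0^2)\ \ge\ \E\left[1-\gamma\left({\cal L}(\Delta_0^2)+\tfrac12\right)\right].
\label{global}
\end{equation}
Therefore, in the two-flavor $SU(2)$ model, {\it the absolute minimum has $B_i^a\equiv0$ and $\Delta=\Delta_0$ whenever $16\alpha_s({\cal L}+1/2)<1$}. Neither a CFM phase nor a mixed phase occurs in this region, whatever its domain structure. The chemical potential enters the criterion only through $\Delta_0$. At $T=0$ and $\gamma<2$, the criterion reads
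\begin{equation}
\Delta_0>\Delta_*\equiv\frac{\Lambda}{\sinh(1/\gamma-1/2)}\simeq2\sqrt e\,\Lambda\,e^{-1/\gamma}.
\label{star}
\end{equation}

Next consider the unpaired phase at $T=0$, for any $n$. Put $s=0$ and $s_*=\Delta_*^2$ in (\ref{below}), so that the last term vanishes. The ferromagnetic gain $\Delta\Omega_{\rm CFM}=\inf_A\Omega(A,0)-\Omega_0(0)$ then obeys
\begin{equation}
\Delta\Omega_{\rm CFM}\ge-\int_0^{\Delta_*^2}s\,\Omega_0''(s)\,ds
\ge-\frac{N\Delta_*^2}{4\pi^2}\left(\mu^2+\frac{\Delta_*^2}{2\gamma}\right).
\label{gain}
\end{equation}
Here we used $\Omega_0''\le(N/4\pi^2)[\mu^2/s+\arsinh(\Lambda/\sqrt s)]$, which follows from (\ref{chi}). The integral in (\ref{gain}) is exactly the condensation energy of a superconductor with the gap $\Delta_*$. For $N=4$ its leading term is the familiar $\mu^2\Delta_*^2/\pi^2$. No chromomagnetic field can gain more than such a superconductor. In weakly coupled QCD, $\ln(\mu/\Delta_0)$ is of order $1/g$ \cite{Son}, whereas $\ln(\Lambda/\Delta_*)$ is of order $1/g^2$. For $\Lambda\sim\mu$ and small $g$, pairing therefore wins for three colors as well as for two.

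The potential (\ref{Omega}) includes the Dirac sea. In the numerical part of \cite{EZT} only the occupied levels are kept, which at $T=0$ means $\Omega_{\rm med}=\E-N\Tr(\mu-|D|)_+$, with $x_+=\max(x,0)$. Let us show that the gain is exponentially small for this functional too.

The field changes the density of levels with $|D|\le x$ by $-\pi^{-1}\im\Phi(x^2+i0)$. Integrate this over $0<x<\mu$, and deform the path in the $z$ plane into the other three sides of a square. Writing $\ell_\mu(\nu)=\re\Phi((\mu+i\nu)^2)$, we find
\begin{equation}
\Omega_{\rm med}(A)-\Omega_{\rm med}(0)=\E-\frac N\pi\left\{\int_0^\mu(\ell_\mu-\ell_0)\,d\nu-\im\int_0^\mu\Phi\left((x+i\mu)^2\right)dx\right\}.
\label{med}
\end{equation}
Take $\nu_1\le\mu$. By (\ref{main}), the second integral and the part $\nu>\nu_1$ of the first contribute at most $\beta[2+4\ln(\mu/\nu_1)]$ to the braces.

For $\nu<\nu_1$ we expand $L_A$ and $L_0$ to first order in $\nu^2$ about $\nu_1^2$. By (\ref{main}), the linear terms contribute at most $8\beta/3$ for each of $\ell_\mu$ and $\ell_0$. By (\ref{chi}), $\nu^4\chi$ is an increasing function of $\nu$. Each remainder therefore lies between $-\nu_1^4\chi(\nu_1^2)\ln(\nu_1^2/\nu^2)$ and zero, and its integral is at most $2\nu_1^5\chi(\nu_1^2)$ in modulus. Only two remainders have the unfavorable sign: that of $L_0$ at the potential $\mu$, and that of $L_A$ at $\mu=0$. At $\mu=0$, Eqs.~(\ref{ode}), (\ref{Rfinal}) and (\ref{main}) give
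$$
|\Phi''|=\frac{|\partial_m\Phi/m-2R|}{4\nu^2}\le\frac{3\beta}{2\nu^5},\qquad
\chi_A\le\frac1{4\pi\nu}+\frac{3\beta}{2\nu^5}.
$$
The two remainders together contribute at most $3\beta+3\mu^2\nu_1^2/2\pi$. The braces in (\ref{med}) thus do not exceed $\beta[4\ln(\mu/\nu_1)+11]+3\mu^2\nu_1^2/2\pi$. For $\gamma\le2/11$ we can choose $\nu_1$ so that the terms proportional to $\E$ cancel. This gives, for every field,
\begin{equation}
\Omega_{\rm med}(A)-\Omega_{\rm med}(0)\ge-\frac{3N}{2\pi^2}\,\mu^4\,e^{11/2-1/\gamma}.
\label{nosea}
\end{equation}

\section{Dimensionally reduced fields}

The stability condition of \cite{EZT} leaves only those unstable gluon modes that are uniform along the field. Inside a domain, the configuration then has $A_3^a=0$ and does not depend on $x_3$. Let us consider all fields of this type, with a continuous quark momentum $p=p_3$ as in \cite{EZT}. For them the logarithm ${\cal L}$ can be removed.

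Now $D^2=D_\perp^2+p^2$, where $D_\perp^2$ is diagonal in spin, with the components $H_\pm=-\nabla_1^2-\nabla_2^2\mp\B_3$. Put $\G_\pm=(H_\pm-\zeta)^{-1}$ and $Y=\G_+-\G_-$. In this section $\Tr$ is taken per unit area. With $S=(D_\perp-z)^{-1}$ and $i=1,2$, one has
$$
\Tr\sigma_iS\sigma_iS=4\zeta\Tr\G_+\G_- .
$$
As in (\ref{ward}), the second derivative of the left-hand side in $z$ vanishes. The limit $\zeta\to-\infty$ then fixes $\Tr\G_+\G_-=-1/4\pi\zeta$, which is the two-dimensional anomaly relation \cite{Sch}. This is also the free value of $\Tr\G_\pm^2$, and hence
\begin{equation}
\Phi''(\zeta)=-\int\frac{dp}{2\pi}\,\Tr Y^2(\zeta-p^2).
\label{red}
\end{equation}

Let $P_\pm$ be the spectral measures of $H_\pm$. We introduce the nonnegative function
$$
r(\eps)=\iint\frac{[(\eps-\lambda)(\lambda'-\eps)]_+}{|\lambda-\lambda'|}\,\Tr dP_+(\lambda)\,dP_-(\lambda').
$$
The remainder formula of the trapezoidal rule, applied to $(\eps-\zeta)^{-2}$, gives $\Tr Y^2=6\int r(\eps)(\eps-\zeta)^{-4}d\eps$. Insert this in (\ref{red}) and integrate twice from $\zeta=-\infty$. Positivity justifies the interchange of integrations on the negative axis, and we obtain
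\begin{equation}
\Phi(\zeta)=-\frac14\int_0^\infty\frac{r(\eps)\,d\eps}{(\eps-\zeta)^{3/2}}.
\label{spec}
\end{equation}
For $\nu\ge\sqrt3\mu$ one has $|\arg(\eps-\zeta)|\le\pi/3$, so $\re\Phi\le0$. These frequencies can only raise the potential.

For the other frequencies we use Section~3 with $d=2$. In both ranges of $\mu/\nu$, Eqs.~(\ref{hrho}), (\ref{rho1}) and (\ref{rho2}) give $h\le20\beta/3w$. Since $Y$ is the difference of the two spin components of $X$, everywhere in the upper half plane
$$
\|Y\|_2^2\le2\|X\|_2^2\le\frac{2h}{w^2}\le\frac{40\beta}{3w^3}.
$$
Rotate the contour in (\ref{red}) by $p\to e^{-i\pi/4}p$. The argument of $Y$ becomes $\zeta+ip^2$, so that
$$
|\Phi''|\le\frac{40\beta}{3}\int\frac{dp}{2\pi}\frac1{(w+p^2)^3}=\frac{5\beta}{2w^{5/2}}.
$$
Two integrations along the vertical line from $\zeta+i\infty$ yield
\begin{equation}
|\Phi|\le\frac{10\beta}{3\sqrt{2\mu\nu}}.
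\label{half}
\end{equation}
Unlike (\ref{main}), this is integrable at $\nu=0$. For $\nu_l=(\omega_l^2+\Delta^2)^{1/2}$ we have
\begin{equation}
T\sum_{\nu_l<\sqrt3\mu}\frac1{\sqrt{2\mu\nu_l}}\le\frac{\sqrt2\;3^{1/4}}{\pi}.
\label{sum}
\end{equation}
Indeed, $\nu_l\ge|\omega_l|$, $\pi T/\sqrt{\omega_0}=\sqrt{\omega_0}$, and $\pi T/\sqrt{\omega_l}\le\sqrt{\omega_l}-\sqrt{\omega_{l-1}}$ for $l\ge1$. The product of (\ref{sum}) with $10/3$ is less than 2. For $n=N_f=2$, where $N=4$ and $\beta=g^2\E/2$, we conclude that
\begin{equation}
\Omega(A,\Delta^2)-\Omega_0(\Delta^2)\ge(1-4g^2)\,\E
\label{planar}
\end{equation}
for all $\mu$, $T$, $\Delta$ and $\Lambda$. For $g<1/2$, no dimensionally reduced field is favored, even in unpaired matter at zero temperature.

Finally, take the homogeneous abelian field, $b=gB/2$. The Landau levels give
\begin{equation}
r(\eps)=\frac{b^2}{\pi}\,x(1-x)\le\frac{b^2}{4\pi},
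\label{landau}
\end{equation}
where $x$ is the fractional part of $\eps/2b$. The function $-\re(\eps-\zeta)^{-3/2}$ is positive only for $|\arg(\eps-\zeta)|>\pi/3$. Its integral over this part of the real axis is $3^{3/4}/\sqrt{2w}$. By (\ref{spec}) and (\ref{sum}), $T\sum_l\re\Phi\le3b^2/16\pi^2$, and thus
\begin{equation}
\Omega(A,\Delta^2)-\Omega_0(\Delta^2)\ge\left(1-\frac{3\alpha_s}{2\pi}\right)\frac{B^2}{2}.
\label{homog}
\end{equation}
With the Dirac sea included, the oscillations of the quark energy cannot produce a homogeneous CFM phase at any density, temperature or gap unless $\alpha_s\ge2\pi/3$.

Equation (\ref{landau}) also tests our general estimates. For a weak field at $\mu=0$, the factor $x(1-x)$ averages to $1/6$, and $\Phi\simeq-b^2/12\pi\nu$. This reproduces the quark part of the one-loop charge renormalization, and shows that the power of $\nu$ in (\ref{main}) is optimal. When the sea is omitted, the same term enters (\ref{med}) through $\ell_0$ and gives the known contribution $-(Nb^2/24\pi^2)\ln(\mu^2/b)$ \cite{EPS}. It always favors a sufficiently weak field, with a gain of order $\mu^4e^{-{\rm const}/g^2}$. Hence only the constants in (\ref{nosea}) can be improved.

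\section{Conclusions}

We have compared color ferromagnetism with color superconductivity without choosing an ansatz for the chromomagnetic field. The Ward identity expresses the quark determinant through two insertions of the field strength, and an absorbing potential adapted to the field controls the states at the Fermi level. The resulting estimate (\ref{main}) does not depend on the density or on the shape of the field.

It follows that the alternation of CFM and CSC phases found in \cite{EZT} does not occur at sufficiently weak coupling, whatever domain walls or classical gluon condensates are added. The ground state is free of field when $16\alpha_s({\cal L}+1/2)<1$. In unpaired matter at $T=0$ the largest possible gain is exponentially small in $1/g^2$, with or without the Dirac sea. With the sea included, dimensionally reduced fields are excluded for $g<1/2$, and the homogeneous field for $\alpha_s<2\pi/3$.

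The constants for general fields are far from optimal. For $\Lambda/\Delta_0=6$ and $T=0$, the criterion requires $\alpha_s\lesssim0.02$, and only (\ref{homog}) reaches realistic couplings. We have not determined whether the logarithm can be removed from (\ref{global}) for fields that depend on all three coordinates. The gap was assumed constant in space, and the bounds concern the absolute minimum, so that metastable states remain possible. Finally, gluon loops were neglected, as in \cite{EZT}. A field generated by these loops, as in \cite{savv,iw1,iw2,iw3}, is not excluded by our argument and requires a separate study.

\end{document}
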